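\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\HP}{\operatorname{hp}}

\begin{document}
\title{Level Determinantal Schemes and Log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Constantinescu and Mateev
that a standard determinantal scheme whose degree matrix has equal rows has a
log-concave pure O-sequence as its $h$-vector. Matroids, liaison and Hodge theory
are not used. Log-concavity follows from one induction on the number of columns.
\end{abstract}
\maketitle

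\section*{Introduction}

The maximal minors of a homogeneous $t\times(t+c-1)$ matrix generate a standard
determinantal ideal when they cut out a scheme of codimension $c$. Since the work
of J.~Eagon and D.~Northcott \cite{EN} it is known that the Hilbert function of
such an ideal depends only on the degrees of the entries; see \cite{BV} for the
general theory. The shape of this function is harder to see. A.~Constantinescu and
M.~Mateev proved that if the degree matrix has equal rows, which is the case of
level schemes, then the $h$-vector is a log-concave pure O-sequence, realized by an
explicit order ideal \cite[Theorem 3.2]{CM}.

Their proof uses basic double links to identify the $h$-vector with that of a
representable matroid. Purity then comes from a theorem of Constantinescu and
M.~Varbaro \cite[Theorem 3.5]{CV}, and log-concavity from a theorem of J.~Huh
\cite{Hu}, which rests on the geometry of the variety of critical points of a
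hyperplane arrangement. Huh's theorem has been extended to all matroids by
F.~Ardila, G.~Denham and Huh \cite{ADH} and by A.~Berget, H.~Spink and D.~Tseng
\cite{BST}, using Hodge--Riemann relations. We know of no earlier proof of the
determinantal statement that avoids these general results.

We prove the full statement (Theorem \ref{thm:main}) with the Eagon--Northcott
resolution as the only outside input. The $h$-polynomial is found by counting
monomials (Proposition \ref{prop:hpoly}). Written backwards, it is a combination of
elementary symmetric functions in the polynomials $1+z+\dots+z^{a_j-1}$, where the
$a_j$ are the column degrees. It therefore satisfies three simple identities
(Lemma \ref{key}), and the first of these also counts the order ideal
(Proposition \ref{prop:ideal}).

The new step is Proposition \ref{prop:order}. We express the sequence of first
differences of the $h$-vector as a difference of two nonnegative sequences, and show
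that the $h$-vector lies between them in the likelihood ratio order. This gives
log-concavity at once. One of the two comparisons is obtained by averaging over the
removal of a column, and the other by removing a column of largest degree.

Several ingredients are borrowed. The order ideal and its recursive splitting are
those of \cite{CV}; see also \cite[Lemma 2.1]{CKV}. Identity \eqref{eq:one} is a
special case of the recursion in \cite[Lemma 1.1]{CM}, and the monomial ideal we use
defines a hypersurface configuration as in \cite{GHMN}. The likelihood ratio order
and its properties are classical \cite{Ka}, \cite[Section 1.C]{SS}. J.~Gross,
T.~Mansour, T.~Tucker and D.~Wang \cite{GMTW} used the related notion of
ratio-dominance to prove log-concavity by induction. Their relation compares only
log-concave sequences, while our auxiliary sequences need not be log-concave
(Example \ref{ex}). Everything we need from these sources is proved below.

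\section{Preliminaries}

We fix the notation and then derive the identities on which all later arguments
depend.

Let $S$ be a standard graded polynomial ring over an infinite field $\Bbbk$. Let
$t,c\ge1$ and $m=t+c-1$. An ideal $I\subset S$ of height $c$ is \emph{standard
determinantal} if it is generated by the maximal minors of a homogeneous
$t\times m$ matrix. The degrees of the entries form the \emph{degree matrix} $A$.
We consider the case in which every row of $A$ is the same list
$\ba=(a_1,\dots,a_m)$ of positive integers. The \emph{$h$-polynomial}
$h_0+h_1z+\dots+h_sz^s$ is $(1-z)^{\dim S/I}\HS_{S/I}(z)$, where $\HS$ denotes the
Hilbert series, and $(h_0,\dots,h_s)$ is the \emph{$h$-vector}.

By \cite{EN}, the ring $S/I$ has a graded free resolution with terms $F_0=S$ and
\[
F_i=\bigoplus_{T\subseteq\{1,\dots,m\},\ |T|=t+i-1}
S\Big(-\sum_{j\in T}a_j\Big)^{\binom{t+i-2}{t-1}},\qquad i=1,\dots,c.
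\]
Hence the $h$-polynomial depends only on $A$, and not on the entries of the matrix
or on the number of variables. We denote it by $\HP^A(z)$, and the $h$-vector by
$h^A$.

An \emph{order ideal} is a finite set $\Gamma$ of monomials which contains every
divisor of each of its elements. Its \emph{$f$-vector} $f(\Gamma)$ counts these
elements by degree. If all maximal elements of $\Gamma$ have the same degree, then
$f(\Gamma)$ is a \emph{pure O-sequence}. A sequence $(h_i)$ is \emph{log-concave} if
$h_i^2\ge h_{i-1}h_{i+1}$ for all $i$.

For a positive integer $b$ put $[b]=1+z+\dots+z^{b-1}$. Given any list
$\ba=(a_1,\dots,a_m)$ of positive integers, possibly empty, let $N=a_1+\dots+a_m$
and define, for $k,c\ge0$,
\[
e_k=\sum_{J\subseteq\{1,\dots,m\},\ |J|=k}\ \prod_{j\in J}[a_j],
\qquad\qquad
g_c=\sum_{k\ge c}(z-1)^{k-c}e_k .
\]
These polynomials do not depend on the order of the list. We have $g_c=0$ for
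$c>m$, and
\begin{equation}\label{eq:zero}
e_0=1,\qquad g_0=\prod_{j=1}^m\big(1+(z-1)[a_j]\big)=z^N,\qquad
g_{c}=e_{c}+(z-1)g_{c+1}.
\end{equation}
Whenever an entry $b$ of $\ba$ has been chosen, $\ba'$ is the list obtained by
removing that one entry, and $e'_k$, $g'_c$ are the polynomials of $\ba'$.

\begin{lemma}\label{key}
For every entry $b$ of $\ba$ and every $c\ge1$ we have
\begin{align}
g_c&=g'_c+[b]\,g'_{c-1},\label{eq:one}\\
g_c&=z^bg'_c+[b]\,e'_{c-1},\label{eq:two}\\
(z-1)g_c&=z^bg'_{c-1}-e'_{c-1}.\label{eq:three}
\end{align}
For $0\le c\le m$, the polynomial $g_c$ is nonzero and has nonnegative coefficients.
\end{lemma}

\begin{proof}
The relation $e_k=e'_k+[b]e'_{k-1}$ gives \eqref{eq:one}. By \eqref{eq:zero} we have
$g'_{c-1}=e'_{c-1}+(z-1)g'_c$, and moreover $(z-1)[b]=z^b-1$. Using these to
eliminate $g'_{c-1}$ from \eqref{eq:one} gives \eqref{eq:two}, and using them to
eliminate $g'_c$ gives \eqref{eq:three}. The last claim follows from $g_0=z^N$ and
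\eqref{eq:one} by induction on $m$.
\end{proof}

\section{Formulae}

In this section we show that $g_c$, read backwards, is both the $h$-polynomial
(Proposition \ref{prop:hpoly}) and the generating function of a pure order ideal
(Proposition \ref{prop:ideal}).

\begin{proposition}\label{prop:hpoly}
If all rows of the $t\times(t+c-1)$ degree matrix $A$ equal $\ba$, then
\[
z^{N-c}\,\HP^A(1/z)=g_c .
\]
\end{proposition}

\begin{proof}
Choose distinct $\lambda_1,\dots,\lambda_m\in\Bbbk$ and consider the $t\times m$
matrix $(\lambda_j^{i-1}x_j^{a_j})$ over $S=\Bbbk[x_1,\dots,x_m]$. By Vandermonde's
formula, its maximal minors are nonzero scalar multiples of the products of $t$ of
the monomials $x_1^{a_1},\dots,x_m^{a_m}$. The ideal $I$ they generate has height
$m-t+1=c$, so we may use it to compute $\HP^A$.

A monomial $x_1^{u_1}\cdots x_m^{u_m}$ lies outside $I$ exactly when the set
$J=\{j: u_j<a_j\}$ has at least $c$ elements. Grouping the monomials according to
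$J$, we get
\[
\HP^A(z)=(1-z)^{m-c}\sum_{|J|\ge c}\ \prod_{j\in J}[a_j]\prod_{j\notin J}\frac{z^{a_j}}{1-z}
=\sum_{|J|\ge c}(1-z)^{|J|-c}\prod_{j\in J}[a_j]\prod_{j\notin J}z^{a_j}.
\]
Replacing $z$ by $1/z$ and multiplying by $z^{N-c}$ turns the summand of $J$ into
$(z-1)^{|J|-c}\prod_{j\in J}[a_j]$.
\end{proof}

For $c\ge1$, a \emph{$c$-cut} of $\ba$ is a division of the list into $c$ nonempty
blocks of consecutive entries. A vector $u\in\mathbb{Z}_{\ge0}^c$ \emph{fits} the cut
if, for each $i$, the sum of the $i$-th block is greater than $u_i$. Let
$\Gamma_c(\ba)$ be the set of monomials $y^u=y_1^{u_1}\cdots y_c^{u_c}$ such that $u$
fits some $c$-cut. This is an order ideal whose maximal elements all have degree
$N-c$.

\begin{proposition}\label{prop:ideal}
For every $\ba$ and every $c\ge1$ we have
$\displaystyle\sum_{y^u\in\Gamma_c(\ba)}z^{N-c-\deg y^u}=g_c$.
\end{proposition}

\begin{proof}
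We use induction on $m$. If $c>m$, both sides vanish. If $c=1\le m$, both sides equal
$[N]$, because $(z-1)g_1=z^N-1$ by \eqref{eq:zero}. Let $2\le c\le m$ and choose
$b=a_1$. We split $\Gamma_c(\ba)$ into two parts.

\emph{Case 1: $u_1\ge b$.} The first block of a cut which $u$ fits must contain
$a_1$ and at least one more entry. Deleting or restoring $a_1$ shows that $u$ fits a
$c$-cut of $\ba$ if and only if $(u_1-b,u_2,\dots,u_c)$ fits a $c$-cut of $\ba'$. By
induction, these monomials contribute $g'_c$.

\emph{Case 2: $u_1<b$.} If $u$ fits a cut, it still does so after all entries of the
first block except $a_1$ are moved to the second block. Thus $u$ fits a $c$-cut of
$\ba$ if and only if $(u_2,\dots,u_c)$ fits a $(c-1)$-cut of $\ba'$. Since
\[
N-c-\deg y^u=(b-1-u_1)+\big((N-b)-(c-1)-u_2-\dots-u_c\big),
\]
these monomials contribute $[b]g'_{c-1}$. The two contributions add up to $g_c$ by
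\eqref{eq:one}.
\end{proof}

\section{Log-concavity and pure O-sequences}

In this section we show that the coefficients of $g_c$ are log-concave
(Proposition \ref{prop:order}) and deduce the main theorem.

For polynomials $P=\sum p_iz^i$ and $Q=\sum q_iz^i$ put
$\Delta_{ij}(P,Q)=p_iq_j-p_jq_i$. This expression is bilinear and antisymmetric in
$P$ and $Q$. When $P$ and $Q$ have nonnegative coefficients, we write
\[
P\preceq Q\quad\text{if}\quad\Delta_{ij}(P,Q)\ge0\ \text{ for all } i<j .
\]
This is the \emph{likelihood ratio order}: it says that $q_i/p_i$ is weakly
increasing in $i$. It holds trivially if $P$ or $Q$ is zero. As
$\Delta_{i,i+1}(P,zP)=p_i^2-p_{i-1}p_{i+1}$, the relation $P\preceq zP$ implies that
the coefficients of $P$ are log-concave.

\begin{lemma}\label{lem:rules}
Let $L,P,Q,R$ be polynomials with nonnegative coefficients.
\begin{enumerate}
\item[\textup{(a)}] If $P,Q\preceq R$, then $P+Q\preceq R$. If $P\preceq Q,R$, then
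$P\preceq Q+R$. In particular, $P\preceq Q$ implies $P\preceq P+Q\preceq Q$.
\item[\textup{(b)}] If $P\preceq Q\preceq R$ and $Q\ne0$, then $P\preceq R$.
\item[\textup{(c)}] If $P\preceq Q$ and $L\preceq zL$, then $LP\preceq LQ$.
\item[\textup{(d)}] If $1\le b\le d$, then $1\preceq[b]\preceq z^b$,
$\ [b]\preceq[d]$ and $[b]\preceq z[b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is bilinearity.

For (b), let $i<j$. We must show $p_ir_j\ge p_jr_i$, so we may assume $p_jr_i>0$.
Suppose $q_k>0$. If $k<j$, then $p_kq_j\ge p_jq_k>0$, so $q_j>0$. If $k>i$, then
$q_ir_k\ge q_kr_i>0$, so $q_i>0$. Hence one of $q_i,q_j$ is positive, and taking
$k=i$ or $k=j$ shows that both are. Now multiply $p_iq_j\ge p_jq_i$ by
$q_ir_j\ge q_jr_i$ and cancel $q_iq_j$.

For (c), shifting indices gives $z^kL\preceq z^{k+1}L$, so $z^kL\preceq z^lL$ for
$k<l$ by (b). The claim follows from
\[
\Delta_{ij}(LP,LQ)=\sum_{k<l}\Delta_{kl}(P,Q)\,\Delta_{ij}(z^kL,z^lL).
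\]

For (d), note that $z^k\preceq z^l$ for $k\le l$. The first three relations follow
from this and (a). Finally, $[b]\preceq[b+1]=1+z[b]\preceq z[b]$.
\end{proof}

\begin{proposition}\label{prop:order}
For every list $\ba=(a_1,\dots,a_m)$ of positive integers and every $c\ge1$:
\begin{enumerate}
\item[\textup{(i)}] $e_{c-1}\preceq g_c$ and $e_c\preceq g_c$;
\item[\textup{(ii)}] $g_c\preceq[d]\,g_{c-1}$ for every positive integer $d$ with
$d\ge a_1,\dots,a_m$;
\item[\textup{(iii)}] $g_c\preceq zg_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the three statements together by induction on $m$, using Lemma
\ref{lem:rules} throughout. They are trivial for $c>m$, which covers $m=0$. So let
$1\le c\le m$. Then $g_c$ and $g'_{c-1}$ are nonzero. The relations
$e'_k\preceq g'_k\preceq zg'_k$ hold for $k\ge1$ by induction, and for $k=0$ by
\eqref{eq:zero}. In particular, multiplication by $g'_k$ preserves $\preceq$, as does
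multiplication by any $[d]$.

\smallskip
(i) Let $b$ be any entry of $\ba$. By induction, $e'_{c-1}\preceq g'_c$ and
$e'_{c-1}\preceq g'_{c-1}\preceq[b]g'_{c-1}$. So \eqref{eq:one} gives
\begin{equation}\label{eq:low}
e'_{c-1}\preceq g_c .
\end{equation}
Next, $[b]e'_{c-1}\preceq z^bg'_c$. This is trivial if $g'_c=0$, and otherwise it
follows from $[b]e'_{c-1}\preceq[b]g'_c\preceq z^bg'_c$. So \eqref{eq:two} gives
\begin{equation}\label{eq:lowb}
[b]\,e'_{c-1}\preceq g_c .
\end{equation}
Now sum over all $m$ choices of the entry $b$. The left sides of \eqref{eq:low} add
up to $(m-c+1)e_{c-1}$, and those of \eqref{eq:lowb} add up to $c\,e_c$. This proves
(i).

\smallskip
(ii) From now on let $b$ be a largest entry of $\ba$. By induction,
$g'_k\preceq[b]g'_{k-1}$ for all $k\ge1$. These are the two summands in
\eqref{eq:one}, so
\begin{equation}\label{eq:up}
g'_k\preceq g_k\preceq[b]\,g'_{k-1}\qquad\text{for all }k\ge1.
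\end{equation}
We also have $g'_0\preceq g_0$ by \eqref{eq:zero}. Hence, for $d\ge b$,
\[
g_c\preceq[b]\,g'_{c-1}\preceq[d]\,g'_{c-1}\preceq[d]\,g_{c-1}.
\]

(iii) By \eqref{eq:low}, \eqref{eq:up} and $[b]\preceq z^b$, we have
\[
e'_{c-1}\preceq g_c\preceq z^bg'_{c-1}.
\]
By \eqref{eq:three}, $zg_c=g_c+z^bg'_{c-1}-e'_{c-1}$. Therefore, for all $i<j$,
\[
\Delta_{ij}(g_c,zg_c)=\Delta_{ij}(g_c,z^bg'_{c-1})+\Delta_{ij}(e'_{c-1},g_c)\ge0 .\qedhere
\]
\end{proof}

\begin{theorem}[Constantinescu--Mateev]\label{thm:main}
Let $X\subseteq\mathbb{P}^n$ be a standard determinantal scheme of codimension $c$,
and suppose that every row of its degree matrix $A\in\mathbb{Z}^{t\times(t+c-1)}$
equals $(a_1,\dots,a_{t+c-1})$. Then $h^A$ is a log-concave pure O-sequence. More
precisely, $h^A=f(\Gamma)$, where $\Gamma$ consists of all divisors of the monomials
\[
\prod_{i=1}^{c}y_i^{\,(a_{l_{i-1}}+\dots+a_{l_i-1})-1},
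\qquad 1=l_0<l_1<\dots<l_{c-1}<l_c=t+c .
\]
\end{theorem}

\begin{proof}
The sequences $(l_i)$ correspond to the $c$-cuts of $\ba$, so $\Gamma=\Gamma_c(\ba)$,
and this order ideal is pure. By Propositions \ref{prop:hpoly} and \ref{prop:ideal},
both $h^A$ and $f(\Gamma)$ are the coefficient sequence of $g_c$ in reverse order.
That sequence is log-concave by Proposition \ref{prop:order}(iii), and reversal
preserves log-concavity.
\end{proof}

We end with an example which shows that the polynomials $e_k$ need not be
log-concave, and that the choice of a largest entry matters.

\begin{example}\label{ex}
Let $c=2$ and $\ba=(1,1,3,3)$. The maximal elements of $\Gamma$ are $y_2^6$,
$y_1y_2^5$ and $y_1^4y_2^2$, and $h^A=(1,2,3,4,5,4,3)$. Listing coefficients by
increasing degree, we have
\[
g_2=(3,4,5,4,3,2,1),\qquad e_1=(4,2,2),\qquad e_2=(6,6,7,2,1).
\]
Neither $e_1$ nor $e_2$ is log-concave, although $e_1,e_2\preceq g_2$. For $b=3$,
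identity \eqref{eq:three} reads
\[
(z-1)g_2=z^3[5]-(3+z+z^2),
\]
and indeed $3+z+z^2\preceq g_2\preceq z^3[5]$. For $b=1$ we have $z^bg'_1=z[7]$, and
the relation $g_2\preceq z[7]$ fails, since $\Delta_{12}(g_2,z[7])=4-5<0$.
\end{example}

\end{document}
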